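\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand\cG{{\mathcal G}}
\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\lid{{\ell_\infty^d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{defn}{Definition}

\title{Random Geometric Graphs and Derivatives of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $S$ be a countable dense set in a finite-dimensional normed
  space, and make each pair of points of $S$ at distance less than $1$
  an edge independently with probability $p$. Balister, Bollob\'as,
  Gunderson, Leader and Walters determined, for every such space,
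  whether the resulting graph is almost surely unique up to
  isomorphism for typical $S$, for exceptional $S$ only, or for no
  $S$. We give a short, self-contained proof of their theorem in full.

  The main step is the classification of the bijections that preserve
  integer parts of distances. We derive it from one lemma about
  derivatives of the norm, working directly on the dense set.
\end{abstract}
\maketitle

\section{Introduction}
The graphs studied here were defined by Bonato and Janssen~\cite{BJ}.
Fix a finite-dimensional real normed space $V\ne\{0\}$, a countable
dense set $S\subset V$, and $0<p<1$. A random graph in $\cG_p(V,S)$
has vertex set $S$. A pair at distance at least $1$ is never an edge,
and the other pairs are edges independently with probability $p$.
Throughout, $G$ and $G'$ are two independent such graphs.
Following~\cite{BBGLW}, we call $S$ \emph{Rado} if
$\Prb(G\cong G')=1$, and \emph{strongly non-Rado} if
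$\Prb(G\cong G')=0$.

Bonato and Janssen found both kinds of behaviour. Almost every $S$ is
Rado in $\lid$, while every $S$ is strongly non-Rado in the Euclidean
plane. They went on to treat many other planar norms~\cite{BJ2}. The
general case was settled by Balister, Bollob\'as, Gunderson, Leader
and Walters~\cite{BBGLW}, and our purpose is to give a simpler proof
of their results. The first concerns typical sets. (The meaning of
`almost every' is recalled in Section~\ref{s:prelim}.)

\begin{theorem}[\cite{BBGLW}]\label{t:typical}
  Unless $V$ is isometric to some $\lid$, almost every countable dense
  subset of $V$ is strongly non-Rado.
\end{theorem}

The full result needs some notation. Write $V=(U\oplus W)_\infty$ if
$V=U\oplus W$ and $\|u+w\|=\max(\|u\|,\|w\|)$ for $u\in U$, $w\in W$.
Among such decompositions with $W$ isometric to some $\lid$, $d\ge0$,
there is exactly one whose $W$ contains all the others. It is called
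the \emph{$\ell_\infty$-decomposition}, and is written
$V=(U\oplus\lid)_\infty$. We reprove its existence in
Section~\ref{s:decomp}.

\begin{theorem}[\cite{BBGLW}]\label{t:main}
  Let $V=(U\oplus\lid)_\infty$ be the $\ell_\infty$-decomposition of
  $V$, and let $0<p<1$.
  \begin{enumerate}[(i)]
  \item If $U=\{0\}$, then almost every countable dense set is Rado,
    but some are strongly non-Rado.
  \item If $d=0$, then every countable dense set is strongly non-Rado.
  \item If $U\ne\{0\}$ and $d>0$, then almost every countable dense
    set is strongly non-Rado, but some are Rado.
  \end{enumerate}
  In cases (i) and (iii) there is also a countable dense set for which
  $0<\Prb(G\cong G')<1$.
\end{theorem}

The link between the graphs and the geometry is the following notion.

\begin{defn}
  A bijection $f\colon S\to S$ is a \emph{step-isometry} on $S$ if,
  for all $x,y\in S$ and all integers $k\ge1$,
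  \[
  \|x-y\|<k\iff\|f(x)-f(y)\|<k.
  \]
  It is a \emph{weak step-isometry} if this holds for all integers
  $k\ge2$.
\end{defn}

\begin{lemma}[Bonato and Janssen~\cite{BJ}]\label{l:bj}
  Almost surely, every isomorphism from $G$ to $G'$ is a weak
  step-isometry on $S$.
\end{lemma}
\begin{proof}
  Fix distinct $x,y\in S$ and $k\ge2$. If the graph distance
  $d_G(x,y)$ is at most $k$, then $\|x-y\|<k$. Conversely, let
  $\|x-y\|<k$, and cut the segment from $x$ to $y$ into $k$ equal
  parts. Moving the division points slightly into $S$ gives infinitely
  many internally disjoint $x$--$y$ paths of $k$ steps, each step of
  length less than $1$. These paths lie in $G$ independently with
  probability $p^k$, so almost surely $d_G(x,y)\le k$. There are only
  countably many triples $x,y,k$, the same holds for $G'$, and
  isomorphisms preserve graph distance.
\end{proof}

Let $H$ be the group of increasing homeomorphisms $g$ of $\R$ with
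$g(t+1)=g(t)+1$ for all $t$. If $g\in H$ then $g(t)-t$ is bounded, and
$s-t<k$ is equivalent to $g(s)-g(t)<k$ for every integer $k$. Thus $g$
is a step-isometry on $\R$. The next theorem says that all examples
are built from these and from isometries. It combines the two
classification theorems of~\cite{BBGLW} with the extension theorem
proved there. We write $e_1,\dots,e_d$ for the standard basis of
$\lid$.

\begin{theorem}\label{t:step}
  Let $V=(U\oplus\lid)_\infty$ be the $\ell_\infty$-decomposition of
  $V$, and let $f$ be a weak step-isometry on a dense set
  $S\subseteq V$, not necessarily countable. Then there are an affine
  isometry $Q$ of $U$, a permutation $\sigma$ of $\{1,\dots,d\}$,
  signs $\eps_i$ and maps $g_i\in H$ such that, at every point of $S$,
  \begin{equation}\label{e:form}
  f\Bigl(u+\sum_{i=1}^d x_ie_i\Bigr)
  =Q(u)+\sum_{i=1}^d\eps_i\,g_i(x_i)\,e_{\sigma(i)}.
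  \end{equation}
\end{theorem}

Conversely, \eqref{e:form} plainly defines a step-isometry on all of
$V$. So once Theorem~\ref{t:step} is proved we may drop the word
`weak'.

Most of~\cite{BBGLW} is devoted to this theorem. The proof there
extends $f$ to $V$, and then studies the extreme points of the unit
ball, the group they generate, the extreme lines, and a maximal
`well-spanned' subspace. We use none of these. We show instead that
$f$ acts on each derivative of the norm through an element of $H$, and
that a linear relation between derivatives forces this element to be a
translation. The derivatives that occur in no relation turn out to be
the coordinates of the $\ell_\infty$-decomposition.

This strategy has predecessors. In the plane, Bonato and
Janssen~\cite{BJ2} showed that step-isometries respect certain
families of parallel lines, and that three such families force
rigidity. The closest work is that of Wang, Tang and
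Luo~\cite[Section~2]{WTL}, who allow infinite-dimensional spaces and
non-surjective maps. They first invoke a stability theorem for
approximate isometries (see~\cite{Gruber,SV}) to bring the map within
bounded distance of the identity. They then prove that it is weakly
monotone with respect to each derivative of the norm, and they exploit
linear relations by working at the continuity points of monotone
envelopes. They quote Theorem~\ref{t:typical} from~\cite{BBGLW}, and
their stated applications concern other questions. The use of
monotonicity and linear relations should be credited to these papers,
and our Lemma~\ref{l:relation} is a version of a lemma in~\cite{WTL}.

Our simplification has two sources. Lemma~\ref{l:key} gives an exact,
two-sided form of monotonicity by a direct argument, so that no
stability theorem, envelope, or extension theorem is needed.
Proposition~\ref{p:decomp} reads the $\ell_\infty$-decomposition off
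from the same functionals. The proof of Lemma~\ref{l:key} takes a
limit of functionals norming the images of distant points. This device
is due to Figiel~\cite{Figiel}, and was applied to approximate
isometries in~\cite{SV,CDZ}. The last step of that proof resembles
arguments in~\cite{BBGLW,BWZ}. The probabilistic part of the paper
follows~\cite{BJ,BBGLW}, with the cases merged where possible.

Sections~\ref{s:prelim} and~\ref{s:decomp} introduce the derivatives
and construct the decomposition. Section~\ref{s:key} contains the key
lemma, and Section~\ref{s:step} deduces Theorem~\ref{t:step}.
Section~\ref{s:bf} gives one back and forth argument that supplies all
the isomorphisms we need, and Section~\ref{s:main} proves
Theorems~\ref{t:typical} and~\ref{t:main}. We end with some remarks on
what remains.

\section{Normed Space Preliminaries}\label{s:prelim}
We use two textbook facts. First, for each $x\in V$ there is a linear
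functional of norm one taking the value $\|x\|$ at $x$. Second, a
convex function $\R^m\to\R$ is differentiable on a dense
set~\cite[Theorem~25.5]{Rock}.

Let $\Phi\subset V^*$ be the set of derivatives of the norm at the
unit vectors where it is differentiable. If $\phi$ is the derivative
at the unit vector $v$ then, for every $x\in V$,
\begin{equation}\label{e:deriv}
  \|nv+x\|-n=n\bigl(\|v+x/n\|-1\bigr)\to\phi(x)
  \qquad\text{as }n\to\infty.
\end{equation}
Hence $\|\phi\|=\phi(v)=1$. The derivative at $-v$ is $-\phi$, so
$\Phi=-\Phi$. Moreover,
\begin{equation}\label{e:norming}
  \|x\|=\sup_{\phi\in\Phi}|\phi(x)|\qquad\text{for all }x\in V.
\end{equation}
Indeed, by homogeneity this holds wherever the norm is differentiable,
and both sides are $1$-Lipschitz. In particular, $\Phi$ separates
points and spans $V^*$.

We shall also use repeatedly that a linear functional which is bounded
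below on a dense set is zero.

Finally we recall the convention of~\cite{BBGLW} about typical sets.
Write the points of $V=(U\oplus\lid)_\infty$ as $x=u+\sum_ix_ie_i$.
Call distinct points $x$ and $y$ \emph{linked} if $x_i-y_i\in\Z$ for
some $i$. All that is required of `almost every $S$' is that $S$ has
no linked pair and, if $U\ne\{0\}$, that its points have distinct
$U$-components. Both hold almost surely when, for instance, $S$ is a
sequence of independent samples from a positive density.

\section{The $\ell_\infty$-decomposition}\label{s:decomp}
\begin{defn}
  A functional $\phi\in\Phi$ is \emph{free} if it is not in the linear
  span of $\Phi\setminus\{\phi,-\phi\}$.
\end{defn}
Equivalently, there is a vector $e$ such that $\phi(e)=1$ and every
member of $\Phi\setminus\{\phi,-\phi\}$ vanishes at $e$. This vector
is unique, as $\Phi$ separates points.

Choose one functional from each free pair $\{\phi,-\phi\}$. The chosen
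functionals are linearly independent, so we may list them as
$\pi_1,\dots,\pi_d$, with corresponding vectors $e_1,\dots,e_d$. Let
$\Psi$ be the set of members of $\Phi$ that are not free, and put
\[
U=\bigcap_{i=1}^d\ker\pi_i,\qquad W=\langle e_1,\dots,e_d\rangle.
\]

\begin{proposition}\label{p:decomp}
  The $\ell_\infty$-decomposition of $V$ exists and is $U\oplus W$,
  with $e_1,\dots,e_d$ as the standard basis of $W$. Every linear
  isometry of $V$ preserves $U$ and permutes the vectors $\pm e_i$.
\end{proposition}
\begin{proof}
  Since $\pi_i(e_j)=\delta_{ij}$, we have $V=U\oplus W$. Every member
  of $\Psi$ vanishes on $W$. So, for $u\in U$, \eqref{e:norming} gives
  $\|u\|=\sup_{\psi\in\Psi}|\psi(u)|$ (an empty supremum being $0$)
  and
  \[
  \Bigl\|u+\sum_i x_ie_i\Bigr\|=\max(\|u\|,|x_1|,\dots,|x_d|).
  \]

  Now suppose that $V=(U'\oplus W')_\infty$, with $W'$ isometric to
  some $\ell_\infty^m$. Let $e$ be a standard basis vector of $W'$ and
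  $\pi\in V^*$ its coordinate functional, so that
  \[
  \|x\|=\max\bigl(|\pi(x)|,\|x-\pi(x)e\|\bigr).
  \]
  Near $e$ the norm equals $\pi$, so $\pi\in\Phi$. Let $\phi\in\Phi$
  be the derivative at a unit vector $v$. If $\pi(v)=\pm1$, then the
  non-negative function $\|x\|\mp\pi(x)$ vanishes at $v$, so
  $\phi=\pm\pi$. Otherwise $\|v+te\|=1$ for all small $t$, so
  $\phi(e)=0$. Thus $\pi$ is free, and $(\pi,e)=\pm(\pi_i,e_i)$ for
  some $i$. It follows that $W'\subseteq W$. If $W'=W$ then every $i$
  occurs, and so $U'=U$.

  Finally, if $T$ is a linear isometry then $\phi\mapsto\phi\circ T$
  permutes $\Phi$ and preserves linear relations. Hence it permutes
  the functionals $\pm\pi_i$, and the last assertion follows.
\end{proof}

\section{Preserved functionals}\label{s:key}
In this section and the next, $f$ is a weak step-isometry on a dense
set $S\subseteq V$.

\begin{lemma}\label{l:key}
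  For each $\phi\in\Phi$ there is a functional $\phi'$ of norm one
  such that, for all $x,y\in S$ and $k\in\Z$,
  \begin{equation}\label{e:key}
    \phi(x-y)>k\iff\phi'\bigl(f(x)-f(y)\bigr)>k.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\phi$ be the derivative at the unit vector $v$, and fix
  $y\in S$. For each integer $n\ge2$ choose $z_n\in S$ within $1/n$ of
  $y+nv$, with $\|z_n-y\|>n$. Then $\|f(z_n)-f(y)\|\ge n$, so some
  functional $\phi_n$ of norm one satisfies
  $\phi_n(f(z_n)-f(y))\ge n$. Let $\phi_y$ be a limit point of the
  sequence $(\phi_n)$. It too has norm one.

  Suppose that $x\in S$ and $\phi(x-y)>k$. By~\eqref{e:deriv}, for all
  large $n$ we have $\|z_n-x\|<n-k$, and so $\|f(z_n)-f(x)\|<n-k$.
  Therefore
  \[
  \phi_n\bigl(f(x)-f(y)\bigr)
  =\phi_n\bigl(f(z_n)-f(y)\bigr)-\phi_n\bigl(f(z_n)-f(x)\bigr)>k.
  \]
  Passing to the limit, we obtain
  \begin{equation}\label{e:weak}
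    \phi(x-y)>k\implies\phi_y\bigl(f(x)-f(y)\bigr)\ge k.
  \end{equation}

  Next we show that $\phi_y$ does not depend on $y$. Taking $k$ as
  large as possible in~\eqref{e:weak} shows that
  $\phi_y(f(x))-\phi(x)$ is bounded below for $x\in S$. The same
  construction applied to $-\phi$, at any one base point, gives a
  functional $\chi$ for which $\chi(f(x))+\phi(x)$ is bounded below.
  Adding, we see that $\phi_y+\chi$ is bounded below on the dense set
  $f(S)$. Hence $\phi_y=-\chi$ for every $y$. Call this functional
  $\phi'$.

  It remains to make the inequality strict. If $\phi(x-y)>k$ then,
  since $\|\phi\|=1$ and $S$ is dense, there is $z\in S$ with
  $\|z-x\|<2$ and $\phi(z-y)>k+2$. Then $\phi'(f(z)-f(y))\ge k+2$
  by~\eqref{e:weak}, while $\phi'(f(z)-f(x))\le\|f(z)-f(x)\|<2$.
  Subtracting gives the forward implication in~\eqref{e:key}.

  For the reverse implication, replace $(x,y,k)$ by $(y,x,-k)$
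  in~\eqref{e:weak} and take the contrapositive:
  \[
  \phi'\bigl(f(x)-f(y)\bigr)>k\implies\phi(x-y)\ge k.
  \]
  This is~\eqref{e:weak} for $f^{-1}$, with $\phi$ and $\phi'$
  interchanged. Since $\|\phi'\|=1$, the previous paragraph applies
  again and makes it strict.
\end{proof}

\begin{corollary}\label{c:g}
  There is a linear isometry $L$ of $V$ and, for each $\phi\in\Phi$, a
  map $g_\phi\in H$, such that
  \begin{equation}\label{e:g}
    \phi\bigl(Lf(x)\bigr)=g_\phi\bigl(\phi(x)\bigr)
    \qquad\text{for all }x\in S.
  \end{equation}
\end{corollary}
\begin{proof}
  By~\eqref{e:key} with $k=0$, the rule $\phi(x)\mapsto\phi'(f(x))$ is
  a well-defined increasing bijection from $\phi(S)$ to $\phi'(S)$.
  These sets are dense in $\R$, so it extends to an increasing
  homeomorphism $g_\phi$ of $\R$. The case $k=1$ says that, for
  $s,t\in\phi(S)$, we have $s>t+1$ exactly when
  $g_\phi(s)>g_\phi(t)+1$. Letting $s$ tend to $t+1$ from each side
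  gives $g_\phi(t+1)=g_\phi(t)+1$ on $\phi(S)$, and hence on $\R$. So
  $g_\phi\in H$. In particular, $\phi'(f(x))-\phi(x)$ is bounded
  on~$S$.

  Choose a basis of $V^*$ inside $\Phi$, and let $L$ be the linear map
  with $\phi\circ L=\phi'$ for each $\phi$ in this basis. Then
  $Lf(x)-x$ is bounded on $S$. So, for every $\phi\in\Phi$, the
  functional $\phi\circ L-\phi'$ is bounded on $f(S)$, and is
  therefore zero. This proves~\eqref{e:g}.

  Since $f$ changes distances by less than $2$, the quantity
  $\|f(x)\|-\|x\|$ is bounded on $S$. Hence $\|Ly\|-\|y\|$ is bounded
  on $f(S)$, and so on $V$. By homogeneity it is zero.
\end{proof}

\section{Proof of Theorem~\ref{t:step}}\label{s:step}
\begin{lemma}\label{l:relation}
  If $\psi\in\Phi$ is not free, then $g_\psi$ is a translation.
\end{lemma}
\begin{proof}
  Write $\psi=\sum_{j=1}^ma_j\phi_j$, where the $a_j$ are non-zero and
  the $\phi_j$ are linearly independent members of
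  $\Phi\setminus\{\psi,-\psi\}$. All these functionals have norm one,
  so $m\ge2$. Evaluating the relation at $Lf(x)$ and
  using~\eqref{e:g} gives
  \[
  g_\psi\Bigl(\sum_{j=1}^ma_j\phi_j(x)\Bigr)
  =\sum_{j=1}^ma_j\,g_{\phi_j}\bigl(\phi_j(x)\bigr)
  \]
  for $x\in S$, and so by continuity for all $x\in V$. Given
  $s,t\in\R$, choose $x$ with $\phi_1(x)=s/a_1$, $\phi_2(x)=t/a_2$ and
  $\phi_j(x)=0$ for $j>2$. We find that $g_\psi(s+t)$ is a function of
  $s$ plus a function of $t$. Hence $g_\psi-g_\psi(0)$ is additive. It
  is continuous and takes the value $1$ at $1$, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:step}]
  By Lemma~\ref{l:relation}, $\psi(Lf(x)-x)$ is constant on $S$ for
  each $\psi\in\Psi$. These functionals vanish on $W$ and separate the
  points of $U$, so the $U$-component of $Lf(x)-x$ is a constant $c$.
  The remaining coordinates are given by~\eqref{e:g} with
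  $\phi=\pi_i$. Thus, on $S$,
  \[
  Lf\Bigl(u+\sum_ix_ie_i\Bigr)=u+c+\sum_ig_{\pi_i}(x_i)\,e_i.
  \]
  By Proposition~\ref{p:decomp}, $L^{-1}$ preserves $U$ and permutes
  the $\pm e_i$. Applying it gives~\eqref{e:form}.
\end{proof}

\section{The Back and Forth Method}\label{s:bf}
In this section $d\ge1$, and we write $V=U\times\R^d$. A \emph{fibre}
is a set $\{u\}\times\R^d$, and a \emph{box} is a set
$\{u\}\times I_1\times\dots\times I_d$, where the $I_i$ are non-empty
open intervals. A box is \emph{rational} if these intervals have
rational endpoints. We call $S$ \emph{full} if it is dense in every
fibre that it meets.

\begin{lemma}\label{l:bf}
  Let $S$ be a full countable dense set, and let $F$ be the set of
  points of $S$ that are linked to some point of $S$. Suppose that $F$
  is finite. Then, almost surely, if the induced subgraphs $G[F]$ and
  $G'[F]$ are equal then $G\cong G'$. In particular, if $F$ is empty
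  then $S$ is Rado.
\end{lemma}
\begin{proof}
  Let $R$ be a rational box in a fibre that meets $S$, and let
  $N\subseteq M\subset S$ be finite sets such that $\|y-a\|<1$ for all
  $y\in R$ and $a\in N$. There are infinitely many
  $y\in(S\cap R)\setminus M$. Independently, each has neighbourhood in
  $M$ equal to $N$ with probability at least
  $p^{|N|}(1-p)^{|M\setminus N|}$. So almost surely some $y$ does.
  There are countably many triples $(R,M,N)$, so we may assume that
  such a point exists for every triple, both in $G$ and in $G'$.

  Let $\Gamma$ be the group of maps
  \[
  (u,x_1,\dots,x_d)\mapsto\bigl(u,g_1(x_1),\dots,g_d(x_d)\bigr),
  \qquad g_i\in H,
  \]
  that fix $F$ pointwise. These are step-isometries on $V$. Call
  $(A,\gamma)$ \emph{good} if $A$ is finite, $F\subseteq A\subset S$,
  $\gamma\in\Gamma$, $\gamma(A)\subset S$, and $\gamma$ restricts to
  an isomorphism from $G[A]$ to $G'[\gamma(A)]$. If $G[F]=G'[F]$ then
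  $(F,\mathrm{id})$ is good.

  Let $(A,\gamma)$ be good and let
  $x=(u,x_1,\dots,x_d)\in S\setminus A$. As $x\notin F$, it is linked
  to no point of $A$. So each $x_i$ lies in an open interval $I_i$, of
  length less than $1$, such that $I_i+\Z$ contains the $i$th
  coordinate of no point of $A$. Let $g_1,\dots,g_d$ be the maps
  defining $\gamma$. By changing $g_i$ only on $I_i+\Z$, and staying
  in $H$, we can send $x_i$ to any point of $g_i(I_i)$. Hence, for
  each $y$ in the box $R_0=\{u\}\times\prod_ig_i(I_i)$, some
  $\gamma_y\in\Gamma$ agrees with $\gamma$ on $A$ and sends $x$
  to~$y$.

  Let $M=\gamma(A)$, and let $N$ be the image under $\gamma$ of the
  set of $G$-neighbours of $x$ in $A$. Since each $\gamma_y$ is a
  step-isometry, $\|y-a\|<1$ for all $y\in R_0$ and $a\in N$. Applying
  the first paragraph to a rational box inside $R_0$, we find
  $y\in(S\cap R_0)\setminus M$ whose $G'$-neighbourhood in $M$ is $N$.
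  Then $(A\cup\{x\},\gamma_y)$ is good.

  The same argument, applied to $(\gamma(A),\gamma^{-1})$ with the
  graphs interchanged, adds any given point to the image. Alternating
  the two steps along an enumeration of $S$ gives an increasing chain
  of partial isomorphisms whose union is an isomorphism from $G$
  to~$G'$.
\end{proof}

\section{Proof of Theorems~\ref{t:typical} and~\ref{t:main}}
\label{s:main}
Non-isomorphism comes from the following counting argument
of~\cite{BBGLW}.

\begin{lemma}\label{l:count}
  Suppose that $A\subseteq S$ contains infinitely many pairs at
  distance less than $1$, and that the step-isometries on $S$ have
  only countably many restrictions to $A$. Then $S$ is strongly
  non-Rado.
\end{lemma}
\begin{proof}
  Fix one such restriction $f$. For each pair $xy$ in $A$ at distance
  less than $1$, the statements $xy\in E(G)$ and $f(x)f(y)\in E(G')$
  have the same truth value with probability $p^2+(1-p)^2<1$. These
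  events are independent, so almost surely one of them fails. Hence,
  almost surely, no step-isometry is an isomorphism from $G$ to $G'$.
  Now apply Lemma~\ref{l:bj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  \emph{Strongly non-Rado sets when $U\ne\{0\}$.} Suppose that the
  points of $S$ have distinct $U$-components. This holds for every $S$
  if $d=0$, and for almost every $S$ in general. Then a step-isometry
  $f$ on $S$ is determined by the affine map $Q$ in~\eqref{e:form}. In
  turn, $Q$ is determined by the values of $f$ on a fixed finite
  subset of $S$ whose $U$-components affinely span $U$. These values
  lie in $S$, so there are only countably many $f$, and
  Lemma~\ref{l:count} applies with $A=S$. This proves (ii) and the
  typical case of~(iii).

  \emph{A strongly non-Rado set when $U=\{0\}$.} Take $S=\Q^d$ and
  $A=\frac12\Z e_1$. By~\eqref{e:form}, any step-isometry on $S$
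  satisfies $f(x+ke_1)=f(x)+k\eps_1e_{\sigma(1)}$ for $k\in\Z$. So
  $f|_A$ is determined by $f(0)$, $f(\frac12e_1)$ and
  $\eps_1e_{\sigma(1)}$, and Lemma~\ref{l:count} applies again.

  \emph{Rado sets when $d>0$.} If $U=\{0\}$ then every dense set is
  full, and almost every one has no linked pair, so is Rado by
  Lemma~\ref{l:bf}. For general $U$, fix a countable dense set
  $D\subseteq U$ containing $0$, and list the rational boxes in the
  fibres over $D$. From each box in turn choose a new point that is
  not linked to any point chosen earlier. This is possible because
  only countably many values of each coordinate are forbidden. The
  resulting set is dense and full and has no linked pair, so it is
  Rado.

  \emph{Intermediate probabilities when $d>0$.} We use the four-point
  configuration from~\cite{BBGLW}. Repeat the last construction, but
  regard the points of
  \[
  F=\{0,\ e_1,\ \tfrac32e_1,\ \tfrac52e_1\}
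  \]
  as already chosen at the start. We obtain a full countable dense set
  $S$ whose linked points are exactly those of $F$. By~\eqref{e:form},
  step-isometries take linked pairs to linked pairs, so they permute
  $F$. By Lemma~\ref{l:bj}, therefore, $G\cong G'$ almost surely
  implies $G[F]\cong G'[F]$. The only possible edge in $F$ joins $e_1$
  to $\frac32e_1$, so this means that $G[F]=G'[F]$.
  Lemma~\ref{l:bf} gives the converse. Hence
  \[
  \Prb(G\cong G')=\Prb\bigl(G[F]=G'[F]\bigr)=p^2+(1-p)^2\in(0,1).
  \qedhere
  \]
\end{proof}

Theorem~\ref{t:typical} follows from parts (ii) and (iii), since
$U\ne\{0\}$ whenever $V$ is not isometric to any $\lid$.

\section{Further Remarks and Open Problems}
Lemma~\ref{l:key} holds in any real normed space, for the derivative
at any unit vector where the norm is G\^ateaux differentiable. One
takes $\phi_y$ to be a weak$^*$ cluster point, and the only extra
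check is that $\|\phi'\|\ge1$. For this, take $x\in S$ within distance
$1$ of $nv$; then $\phi'(f(x))\ge n-O(1)$ and $\|f(x)\|\le n+O(1)$.
The rest of our argument does depend on finite dimension. In
particular, Lemma~\ref{l:relation} needs a finite linear relation,
whereas in general a derivative may lie only in the closed span of the
others. For what is known in infinite dimensions, see~\cite{BWZ,WTL}.

In finite dimensions, the authors of~\cite{BBGLW} ask for a
description of all the Rado sets when $d\ge1$. Theorem~\ref{t:step}
restricts the possible isomorphisms for every $S$, but we do not
answer that question here.

\end{document}
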